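\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\algobox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{Soft Clustering and Nonconvex Medians in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonconvex relatives of the geometric median problem: fuzzy $k$-means and $k$-medians, sums of $p$-th powers of distances with $p<1$, Cauchy location estimates, and modes of heavy-tailed kernel densities. For $n$ points in $\R^d$, the known global algorithms for these problems take time exponential in $d$ or in $1/\epsilon$. Ordinary $2$-means, a limit of fuzzy $2$-means, is NP-hard.

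We show that for every fixed $k$ all of these problems can be solved to \emph{global} accuracy $\epsilon$, in any dimension, in deterministic time $O(n^{k+1}d\,\polylog(nU/\epsilon))$, where $U$ is the aspect ratio of the input. This holds for a general class of losses, for which the exponent of $n$ is optimal up to an additive constant under the Strong Exponential Time Hypothesis. The same method trains any fixed-size neural network with analytic activations and fixed weight decay to global optimality in time $O(nd\,\polylog(1/\epsilon))$. Both algorithms reduce the search to a few explicit polynomial surfaces of constant dimension and polylogarithmic degree.
\end{abstract}

\section{Introduction}

A standard way to summarize points $a^{(1)},\dots,a^{(n)}\in\R^d$ by $k$ centers is to let each point divide its membership among the centers. For an exponent $z>0$ and a \emph{fuzzifier} $m>1$, a point $a$ pays $\min_u\sum_j u_j^m\norm{x_j-a}_2^z$, where $u$ ranges over probability vectors. Eliminating $u$ gives the problem
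\begin{equation}\label{eq:fuzzy}
\min_{x_1,\dots,x_k\in\R^d}\ \sum_{i\in[n]}w_i\Big(\sum_{j\in[k]}\norm{x_j-a^{(i)}}_2^{-z/(m-1)}\Big)^{1-m},
\end{equation}
where the $w_i$ are positive weights. For $z=2$ this is \emph{fuzzy $k$-means} \cite{Dunn,Bezdek}, one of the most widely used clustering objectives. Other choices of the parameters give $k$-harmonic means \cite{ZHD} and power $k$-means \cite{XL}. For $k=z=1$ it is the geometric median, which Cohen, Lee, Miller, Pachocki and Sidford \cite{CLMPS} computed to relative error $\epsilon$ in time $O(nd\log^3\frac1\epsilon)$.

The geometric median matters largely because of clustering and robust estimation, and both uses lead quickly to nonconvex problems. Problem \eqref{eq:fuzzy} is nonconvex once $k\ge2$. An estimator that discounts far outliers more than the median does, such as \eqref{eq:fuzzy} with $k=1$ and $z<1$, can have a local minimum at every input point. In practice one runs a reweighted averaging iteration and accepts the point where it stops. There is reason to expect that nothing much better is possible in high dimension, since the limit $m\to1$ with $k=z=2$ is the NP-hard $2$-means problem \cite{ADHP}.

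We show that these problems can nevertheless be solved globally and to high accuracy. For any fixed $k$, $z$ and $m$, we find a $(1+\epsilon)$-approximate solution of \eqref{eq:fuzzy} in deterministic time
\[
O\big(n^{k+1}d\,\polylog(nU/\epsilon)\big),
\]
where $U$ bounds the ratios of weights and of nonzero distances (Corollary~\ref{cor:apps}). To our knowledge, no algorithm polynomial in $n$, $d$ and $1/\epsilon$ was known even for fuzzy $2$-means. The bound follows from Theorem~\ref{thm:main}, which covers every loss that is increasing and analytic in the distances in a scale-invariant sense. It needs no separation between clusters, no distributional assumption, and no nondegeneracy of the optimum. For $k=1$ it gives $O(n^2d\,\polylog(nU/\epsilon))$ time algorithms for nonconvex medians, for Student and Cauchy location estimates, and for the global mode of a kernel density with polynomial tails.

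A simpler form of the method runs in nearly linear time. Consider a ridge-regularized empirical risk in which the $d$-dimensional parameters enter an analytic loss only through $k$ inner products with each data point. For fixed $k$ and fixed regularization we find a global minimizer, up to error $\epsilon$, in time $O(nd\,\polylog\frac1\epsilon)$ (Theorem~\ref{thm:ridge}). This includes the training of fixed-size networks with smooth activations and weight decay.

These are results about tractability. The powers of the logarithm are large constants, and we do not improve the running time for the convex geometric median. The clustering algorithm is not nearly linear, and for the whole class of losses it cannot be: time $n^{k-o(1)}$ is necessary under the Strong Exponential Time Hypothesis (SETH), as we show in Appendix~\ref{app:lower}.

\subsection{Previous Work}

For hard $k$-median and $k$-means with fixed $k$, sampling gives approximation schemes whose running time is exponential in $\mathrm{poly}(1/\epsilon)$ \cite{BHI,KSS}. Bl\"omer, Brauer and Bujna \cite{BBB} gave approximation schemes for fuzzy $k$-means that are exponential either in $1/\epsilon$ or in $d$. They also showed that its optimum is not in general expressible by radicals. For modes of kernel densities, dimension reduction gives algorithms that are quasi-polynomial for fixed $\epsilon$ \cite{LLMPT,LMW}. For small networks with bounded weights, Zhang, Lee, Wainwright and Jordan \cite{ZLWJ} obtained running times exponential in $\mathrm{poly}(1/\epsilon)$. Such a dependence is necessary for ReLU networks under standard hypotheses \cite{GKMR}.

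On the convex side, long step interior point methods like that of \cite{CLMPS} now handle general linear programs \cite{JKZ}. They rely on convexity to certify progress. What we take from \cite{CLMPS} is its structural observation: the Hessian of a smoothed sum of distances is a multiple of the identity minus a matrix of small trace, and so it has few \emph{bad directions}.

Our other ingredients are classical. Solving for the well-conditioned coordinates in terms of the others is Lyapunov--Schmidt reduction, and expanding a fixed point in an auxiliary parameter is Lagrange inversion. Truncating a series that is analytic in a disc is the basis of Barvinok's interpolation method \cite{Bar16}. Real algebraic geometry in few variables was used for high-dimensional nonconvex problems in \cite{Bar93}, and a low-rank part was separated from a well-conditioned part for sampling in \cite{KLR}.

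\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Authors}&\textbf{Problem}&\textbf{Running time}\\\hline\hline
Cohen et al.\ \cite{CLMPS}&Geometric median (convex)&$O(nd\log^3\frac1\epsilon)$\\\hline
Bl\"omer et al.\ \cite{BBB}&Fuzzy $k$-means&Exponential in $1/\epsilon$ or in $d$\\\hline
Luo et al.\ \cite{LMW}&Kernel density modes&Quasi-polynomial for fixed $\epsilon$\\\hline
Zhang et al.\ \cite{ZLWJ}&Small networks, bounded weights&Exponential in $\mathrm{poly}(1/\epsilon)$\\\hline
\textbf{This paper}&All tame losses with $k$ centers&$O(n^{k+1}d\,\polylog(nU/\epsilon))$\\\hline
\textbf{This paper}&Small networks, weight decay&$O(nd\,\polylog\frac1\epsilon)$\\\hline
\end{tabular}
\caption{Selected results. The number of centers, the loss and the regularization are fixed.}
\end{table}

\subsection{Overview of the Clustering Algorithm}

\subsubsection*{Bad Directions}

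At an optimum, each center is a weighted average of the input points, with weights that depend on the distances. The optimum is therefore a fixed point of a reweighted averaging map. After rescaling, the Jacobian of this map has bounded nuclear norm. If we fix the coordinates of the centers in a suitable subspace of constant dimension, the map contracts in all the other coordinates. For the geometric median, \cite{CLMPS} uses convexity to search along the one bad direction. We will search all the bad directions exhaustively.

\subsubsection*{Difficulties}

There are three obstacles. First, the loss is singular at the input points, and the bad directions change as the centers move. Second, a grid search costs $\mathrm{poly}(1/\epsilon)$ even in constant dimension. One would rather treat the bad coordinates $t$ as symbols and use algebra. But the contraction needs $\log\frac1\epsilon$ steps, each step multiplies the degree in $t$, and the degree becomes superpolynomial.

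Third, different centers can live at very different scales. An error that is negligible for one center can push a second center far outside the region in which its losses are analytic. So the map need not preserve any region that we know in advance.

\subsubsection*{Beyond Local Search}

For each center we guess its nearest input point, and its distance to that point up to a factor of two. This determines all $nk$ distances up to constant factors, which is enough to compute one subspace that contains the bad directions.

To control the degree we replace the iteration $\xi\leftarrow G(t,\xi)$ by $\xi\leftarrow\lambda G(t,\xi)$ and discard high powers of $\lambda$. The coefficient of $\lambda^r$ has degree only linear in $r$. The discarded terms are small provided that $G$ maps a complex ball well inside itself at the \emph{one} value of $t$ that belongs to the optimum. Nothing is required at other values of $t$, and this is why we need no subdivision of the parameter space.

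To handle the scales, we release the centers one at a time, from the largest scale to the smallest. The remaining centers are frozen at their guessed distances. Each round locates the released centers accurately enough for the next center to start in its own region of analyticity.

\subsubsection*{Building an Algorithm}

For each guess we obtain a polynomial map $t\mapsto x(t)$ with a constant number of variables and polylogarithmic degree. For the right guess its image passes within $\epsilon$ of the optimum. We minimize a polynomial approximation of the objective over this surface, using a decision procedure for the reals. One power-sum inequality replaces the $nk$ conditions under which the approximation is valid, so the algebraic problem has polylogarithmic size.

\subsection{Overview of the Nearly Linear Time Algorithm}

With ridge regularization there is a single scale and there are no singularities. The bad directions lie near the top principal components of the data. No guessing is needed, and one round of the construction produces the surface.

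\subsection{Paper Organization}

Section~\ref{sec:notation} sets up notation. Section~\ref{sec:properties} states the properties of the optimum that we use, and Section~\ref{sec:algorithm} gives the algorithm and the main theorem. Their proofs are in Appendices~\ref{app:properties} and~\ref{app:algorithm}. Appendix~\ref{app:ridge} gives the nearly linear time algorithm, Appendix~\ref{app:lower} gives the lower bounds, and Appendix~\ref{app:tech} collects three standard tools.

\section{Notation}\label{sec:notation}

\subsection{General Notation}

Matrices are in bold. For complex vectors $\norm{\cdot}_2$ is the Hermitian norm, while $y^\top y$ is the bilinear square. For a real interval $I$, we write $I_\eta$ for the set of complex numbers at distance at most $\eta$ from $I$. This set is convex.

We count operations on real numbers at unit cost, including square roots and singular value decompositions of matrices of constant size. Losses are given by oracles for their values and gradients at real points. Constants hidden by $O(\cdot)$ may depend on $k$ and on the parameter $K$ below. Constants hidden in exponents depend only on $K$, unless stated otherwise.

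\subsection{Problem Notation}

A symmetric function $\phi:(0,\infty)^k\to\R$ with positive partial derivatives is \emph{$K$-tame}, for $K\ge1$, if it extends holomorphically to the sector $\{s\in\C^k:s_l\neq0,\ |\arg s_l|<1/K\text{ for all }l\}$ and
\begin{equation}\label{eq:tame}
|\partial_j\phi(s)|\le K\,\partial_j\phi(\bar s)
\end{equation}
whenever $\bar s$ is real and positive, $s$ is in the sector, and $\frac1{32}\le|s_l|/\bar s_l\le32$ for all $l$.

The input consists of the points $a^{(i)}$, $K$-tame losses $\phi_1,\dots,\phi_n$, a number $\delta>0$, and $\epsilon\in(0,1)$. For $x=(x_1,\dots,x_k)$ we define
\[
F(x)=\sum_{i\in[n]}\phi_i(s_i(x)),\qquad s_{ij}(x)=\delta^2+(x_j-a^{(i)})^\top(x_j-a^{(i)}),
\]
where $s_i=(s_{i1},\dots,s_{ik})$. We write $\omega_{ij}=\partial_j\phi_i$. Let $R$ be the maximum of $\delta$ and the diameter of the input, and let $\Lambda=\log_2\frac{4nR}{\delta\epsilon}$.

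Projecting a center onto the convex hull of the input does not increase $F$. Hence $F$ has a global minimizer $x^*$ with all its centers in the hull. Put $s^*=s(x^*)$. We measure error relative to
\[
\mathcal N=\sum_{i,j}s^*_{ij}\,\omega_{ij}(s_i^*).
\]
If the losses are homogeneous of degree $p$, then $\mathcal N=pF(x^*)$.

\subsection{Patch Notation}\label{sec:patch}

Let $I=[\frac1{16},\frac{33}{16}]$ and $\eta=\frac1{64K}$, and let $\eta'\le\eta/2$ be the constant that Lemma~\ref{lem:cheb} gives for $I$ and $\eta$. Inequality \eqref{eq:tame} applies whenever every ratio $s_l/\bar s_l$ lies in $I_\eta$. Set
\[
\kappa=\frac{\eta'}4,\qquad\beta=\frac\kappa{40},\qquad\gamma=\frac{\beta}{128K^3k},\qquad\tau=\frac{\epsilon}{256K^2}.
\]

A \emph{patch} chooses, for each $j\in[k]$, an input point $c_j$ and a radius $r_j\in\{\delta,2\delta,4\delta,\dots\}$ with $r_j\le3R$. It defines
\[
b_{ij}=a^{(i)}-c_j,\qquad\bar s_{ij}=r_j^2+\norm{b_{ij}}_2^2,\qquad\bar\omega_{ij}=\omega_{ij}(\bar s_i),\qquad W_j=\sum_i\bar\omega_{ij},\qquad\rho_j=\sqrt{W_j}\,r_j.
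\]
We call $\rho_j$ the \emph{scale} of center $j$. By symmetry we may number the centers so that $\rho_1\ge\dots\ge\rho_k$, and we put $\rho_{k+1}=\tau\rho_k$. An array $s\in\C^{n\times k}$ is \emph{admissible} if $s_{ij}/\bar s_{ij}\in I_{\eta'}$ for all $i,j$. For tuples of vectors and for arrays we use the norms
\[
\norm{\zeta}_W=\max_j\sqrt{W_j}\,\norm{\zeta_j}_2,\qquad\norm{s}_*=\max_{i,j}\sqrt{W_j/\bar s_{ij}}\;|s_{ij}|.
\]
A subscript $\le l$ restricts a tuple to its first $l$ entries.

Let $\mB_j$ be the $d\times n$ matrix with columns $\sqrt{\bar\omega_{ij}/(W_j\bar s_{ij})}\;b_{ij}$. Its Frobenius norm is at most $1$. So Lemma~\ref{lem:fd} gives a subspace $V_j$ of dimension $O(\gamma^{-2})$ such that the projection $\mQ_j$ onto $V_j^\perp$ satisfies $\norm{\mQ_j\mB_j}_2\le\gamma$. We write centers as $x_j=c_j+v_j+\zeta_j$ with $v_j\in V_j$. The \emph{parameter} $t\in\R^D$ consists of the coordinates of $v_1,\dots,v_k$ and of $k$ scalars $\theta_1,\dots,\theta_k$. Thus $D$ is at most $k^3$ times a constant depending on $K$. The optimum corresponds to the parameter $t^*$ and the vectors $\zeta^*$ given by
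\[
\zeta_j^*=\mQ_j(x_j^*-c_j),\qquad v_j^*=x_j^*-c_j-\zeta_j^*,\qquad\theta_j^*=\Big(\sum_i\omega_{ij}(s_i^*)\Big)^{-1}.
\]

\section{Properties of the Optimum}\label{sec:properties}

The goal of this section is Lemma~\ref{lem:step}. It says that once $t^*$ is fixed, a polynomial form of reweighted averaging moves the released centers toward the optimum, down to the scale of the largest frozen center.

\subsection{Which Patch Contains the Optimum?}

\begin{lemma}\label{lem:patch}
There is a patch, which we call the \emph{right patch}, in which for all $i,j$
\[
\tfrac18\bar s_{ij}\le s^*_{ij}\le2\bar s_{ij}\qquad\text{and}\qquad|s^*_{ij}-\bar s_{ij}|\le3r_j\sqrt{\bar s_{ij}}.
\]
Moreover, in every patch $W_j/W_l\le(4R/\delta)^{O(1)}$ for all $j,l$.
\end{lemma}

\subsection{How Much Do the Good Coordinates Move?}

Consider the part of the averaging map that is orthogonal to the subspaces $V_j$,
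\[
T_j(s)=\theta_j^*\sum_i\omega_{ij}(s_i)\,\mQ_jb_{ij}.
\]
It is insensitive to the distances, even though the weights themselves can change by large factors.

\begin{lemma}\label{lem:lip}
In the right patch $T(s^*)=\zeta^*$, and $\norm{T(s)-T(s')}_W\le\beta\norm{s-s'}_*$ for all admissible arrays $s,s'$.
\end{lemma}

\subsection{What Happens When Some Centers Are Frozen?}

Let $\epsilon_1=\beta\rho_{k+1}/(KR\max_j\sqrt{W_j})$. By Lemma~\ref{lem:patch}, $\log(1/\epsilon_1)=O(\Lambda)$. So Lemma~\ref{lem:cheb} gives real polynomials $\tilde\omega_{ij}$ in $k$ variables, of degree $O(\Lambda)$, such that
\[
|\tilde\omega_{ij}(s_i)-\omega_{ij}(s_i)|\le\epsilon_1\bar\omega_{ij}\qquad\text{for all admissible }s.
\]
For $0\le l\le k$ and $\zeta=(\zeta_1,\dots,\zeta_l)$, define an array $s^{[l]}(t,\zeta)$ as follows. For $j\le l$, its entry $(i,j)$ is $s_{ij}(x)$ with $x_j=c_j+v_j+\zeta_j$. For $j>l$ the entry is frozen at $\bar s_{ij}$. Now put
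\[
\Phi^{[l]}_j(t,\zeta)=\theta_j\sum_i\tilde\omega_{ij}\big(s_i^{[l]}(t,\zeta)\big)\,\mQ_jb_{ij},\qquad j\in[k].
\]
This is a polynomial map of degree $O(\Lambda)$, and the algorithm can compute it.

\begin{lemma}\label{lem:step}
In the right patch, let $\zeta\in(\C^d)^l$ and $e=\norm{\zeta-\zeta^*_{\le l}}_W$, with $e=0$ if $l=0$. If $l=0$ or $e\le\kappa\rho_l$, then
\[
\norm{\Phi^{[l]}(t^*,\zeta)-\zeta^*}_W\le5\beta\max\{e,\rho_{l+1}\}.
\]
\end{lemma}

The conclusion concerns all $k$ centers, including the frozen ones. We use this to release the next center.

\section{Polynomial Time Soft Clustering}\label{sec:algorithm}

The algorithm tries every patch, builds a surface in it, and searches that surface.

\algobox{
\textbf{Algorithm 1:} $\mathtt{SoftCluster}(\epsilon)$\\[2pt]
\textbf{For} each patch:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Compute the subspaces $V_j$ and the polynomials $\tilde\omega_{ij}$.
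\item Let $M=\lceil\log_2(4\rho_1/(\kappa\rho_{k+1}))\rceil$, and let $P^{[0]}$ be the empty tuple.
\item \textbf{For} $l=1,\dots,k$, compute the polynomial maps
\begin{align*}
Z(t)&=\Phi^{[l-1]}_{\le l}\big(t,P^{[l-1]}(t)\big),\\
G(t,\xi)&=\Phi^{[l]}_{\le l}\big(t,Z(t)+\xi\big)-Z(t),\\
P^{[l]}&=Z+\mathtt{LowDegree}(G,M).
\end{align*}
\item Let $x_j(t)=c_j+v_j+P^{[k]}_j(t)$. Search this surface for a candidate by Lemma~\ref{lem:search}.
\end{enumerate}
\textbf{Output:} the candidate with the smallest value of $F$.}

\subsection{Iterating Without Raising the Degree}

\algobox{
\textbf{Algorithm 2:} $\mathtt{LowDegree}(G,M)$\\[2pt]
\textbf{Input:} a real polynomial map $G(t,\xi)$ with values in the same space as $\xi$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $\xi=0$, viewed as a vector of polynomials in $t$ and a new variable $\lambda$.
\item Repeat $M$ times: $\xi\leftarrow\lambda G(t,\xi)\bmod\lambda^{M+1}$.
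\end{enumerate}
\textbf{Output:} the polynomial map $\Xi(t)$ obtained by setting $\lambda=1$ in $\xi$.}

\begin{lemma}\label{lem:lowdeg}
Let $t\in\R^D$, and let $G$ be given by an arithmetic circuit of size $S$ whose gates have degree at most $\Delta\ge2$. Then $\Xi=\mathtt{LowDegree}(G,M)$ has degree at most $M\Delta$ and is computed in time $S(M\Delta)^{O(D)}$.

Suppose that for some $t^*$, some norm and some $\rho>0$ we have $\norm{G(t^*,\xi)}\le\rho/2$ for all complex $\xi$ with $\norm\xi\le\rho$. Let $\xi_0=0$ and $\xi_{r+1}=G(t^*,\xi_r)$. Then $\norm{\Xi(t^*)-\xi_M}\le2^{-M}\rho$.
\end{lemma}

\subsection{Building and Searching the Surface}

Lemma~\ref{lem:step} supplies the hypothesis of Lemma~\ref{lem:lowdeg} in each of the $k$ rounds.

\begin{lemma}\label{lem:surface}
In every patch, the map $x(t)$ has degree $\Lambda^{O(k)}$ and is computed in time $O(nd\,\Lambda^{O(kD)})$. In the right patch, $\norm{x_j(t^*)-x_j^*}_2\le\tau r_j$ for all $j$.
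\end{lemma}

It remains to find a point of the surface that is nearly as good as $x(t^*)$.

\begin{lemma}\label{lem:search}
Given the map $x(t)$, we can compute a candidate $\hat x$, or discard the patch, in time $O(nd\,\Lambda^{O(kD)})$. The right patch is not discarded, and its candidate satisfies $F(\hat x)\le F(x^*)+\epsilon\mathcal N$.
\end{lemma}

\subsection{Putting It All Together}

\begin{theorem}\label{thm:main}
Let $k$ and $K$ be fixed. For any points $a^{(1)},\dots,a^{(n)}\in\R^d$, any $K$-tame losses and any $\delta>0$, Algorithm~1 deterministically outputs centers $\hat x$ with
\[
F(\hat x)\le\min_xF(x)+\epsilon\mathcal N
\]
in time $O\big(n^{k+1}d\,\log^{c}\frac{4nR}{\delta\epsilon}\big)$, where $c=C_Kk^4$ and $C_K$ depends only on $K$.
\end{theorem}

\begin{corollary}\label{cor:apps}
In arbitrary dimension $d$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] Fix $k\ge1$, $z>0$ and $m>1$. Suppose the weights lie in $[1,U]$ and the ratio of the largest to the smallest nonzero distance is at most $U$. Then a $(1+\epsilon)$-approximate solution of \eqref{eq:fuzzy} can be found in time $O(n^{k+1}d\,\polylog(nU/\epsilon))$.
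\item[(b)] The Student negative log-likelihood $\sum_i\log(\delta^2+\norm{x-a^{(i)}}_2^2)$ can be minimized to additive error $\epsilon$ in time $O(n^2d\,\polylog\frac{nR}{\delta\epsilon})$.
\item[(c)] For fixed $p>0$, the kernel density $\sum_iw_i(\delta^2+\norm{x-a^{(i)}}_2^2)^{-p}$ can be maximized to relative error $\epsilon$ in the same time.
\end{enumerate}
\end{corollary}

Part (c) with $p=1$ is equivalent to location estimation with the Geman--McClure loss.

\appendix

\section{Properties of the Optimum (Proofs)}\label{app:properties}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Let $c_j$ be an input point nearest to $x_j^*$, and let $\hat r_j^2=\delta^2+\norm{x_j^*-c_j}_2^2$. Let $r_j$ be the smallest element of $\{\delta,2\delta,4\delta,\dots\}$ that is at least $\hat r_j$. Then $r_j\le2\hat r_j\le3R$.

Since $c_j$ is nearest, $\hat r_j^2\le s_{ij}^*$ and $\norm{b_{ij}}_2\le2\norm{x_j^*-a^{(i)}}_2$. Hence $\bar s_{ij}\le8s_{ij}^*$. In the other direction, $s_{ij}^*\le\delta^2+2\norm{x_j^*-c_j}_2^2+2\norm{b_{ij}}_2^2\le2\bar s_{ij}$. Also
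\[
|s_{ij}^*-\bar s_{ij}|=\big|\hat r_j^2-r_j^2-2(x_j^*-c_j)^\top b_{ij}\big|\le r_j^2+2r_j\norm{b_{ij}}_2\le3r_j\sqrt{\bar s_{ij}}.
\]

In any patch $\delta^2\le\bar s_{ij}\le10R^2$. So we can move from $\bar s_i$ to $(\delta^2,\dots,\delta^2)$ in $O(\log(4R/\delta))$ steps, each of which changes every coordinate by a factor of at most $32$. By \eqref{eq:tame}, a step changes each partial derivative by a factor of at most $K$. At the endpoint all the partial derivatives are equal, by symmetry. Thus $\bar\omega_{ij}\le(4R/\delta)^{O(1)}\bar\omega_{il}$, and we sum over $i$.
\end{proof}

In the right patch, \eqref{eq:tame} with $s_i^*$ as the real base point gives $\bar\omega_{ij}\le K\omega_{ij}(s_i^*)$. Therefore
\begin{equation}\label{eq:theta}
\theta_j^*W_j\le K\qquad\text{and}\qquad\mathcal N_0:=\sum_{i,j}\bar s_{ij}\bar\omega_{ij}\le8K\mathcal N.
\end{equation}
We also record how distances move. Suppose that $x$ is real, $s_{ij}(x)\le\frac{33}{16}\bar s_{ij}$, and $x'_j=x_j+h$ for a complex vector $h$ with $\norm h_2\le r_j$. Then
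\begin{equation}\label{eq:move}
|s_{ij}(x')-s_{ij}(x)|\le2\norm{x_j-a^{(i)}}_2\norm h_2+\norm h_2^2\le4\sqrt{\bar s_{ij}}\,\norm h_2\le4\bar s_{ij}\frac{\norm h_2}{r_j}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
The gradient of $F$ vanishes at $x^*$, so $x_j^*-c_j=\theta_j^*\sum_i\omega_{ij}(s_i^*)b_{ij}$. Applying $\mQ_j$ gives $T(s^*)=\zeta^*$.

At an admissible array, apply Cauchy's estimate to $\omega_{ij}$ in its $l$-th variable, on a disc of radius $\eta\bar s_{il}/2$. With \eqref{eq:tame} this gives $|\partial_l\partial_j\phi_i|\le128K^2\bar\omega_{ij}/\bar s_{il}$. The same bound holds with $j$ and $l$ exchanged. The geometric mean of the two bounds is
\[
|\partial_l\partial_j\phi_i|\le128K^2\sqrt{\frac{\bar\omega_{ij}}{\bar s_{ij}}\cdot\frac{\bar\omega_{il}}{\bar s_{il}}}.
\]
Fix $j$ and put $\alpha_i=\sqrt{\bar s_{ij}/\bar\omega_{ij}}\,\big(\omega_{ij}(s_i)-\omega_{ij}(s_i')\big)$. The admissible arrays form a convex set, so we may integrate along the segment from $s'$ to $s$. This gives
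\[
|\alpha_i|\le128K^2\norm{s-s'}_*\sum_l\sqrt{\bar\omega_{il}/W_l},\qquad\text{and so}\qquad\norm\alpha_2\le128K^2k\,\norm{s-s'}_*.
\]
By the definition of $\mB_j$ we have $T_j(s)-T_j(s')=\theta_j^*\sqrt{W_j}\,\mQ_j\mB_j\alpha$. Using \eqref{eq:theta},
\[
\sqrt{W_j}\,\norm{T_j(s)-T_j(s')}_2\le K\gamma\norm\alpha_2\le\beta\norm{s-s'}_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $s=s^{[l]}(t^*,\zeta)$. For $j\le l$ we have $\rho_l\le\rho_j$, and so $\norm{\zeta_j-\zeta_j^*}_2\le\kappa r_j$. By \eqref{eq:move}, $s_{ij}/\bar s_{ij}$ is within $4\kappa=\eta'$ of $s_{ij}^*/\bar s_{ij}\in I$. For $j>l$ the ratio equals $1$. Hence $s$ is admissible.

By \eqref{eq:move} the columns $j\le l$ contribute at most $4e$ to $\norm{s-s^*}_*$. By Lemma~\ref{lem:patch} the frozen columns contribute at most $3\rho_{l+1}$. So Lemma~\ref{lem:lip} gives $\norm{T(s)-\zeta^*}_W\le4\beta\max\{e,\rho_{l+1}\}$. Finally, since $\norm{b_{ij}}_2\le R$,
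\[
\sqrt{W_j}\,\norm{\Phi_j^{[l]}(t^*,\zeta)-T_j(s)}_2\le\sqrt{W_j}\,\theta_j^*\epsilon_1W_jR\le\beta\rho_{k+1}\le\beta\rho_{l+1}.\qedhere
\]
\end{proof}

\section{Polynomial Time Soft Clustering (Proofs)}\label{app:algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:lowdeg}]
We claim that in every iterate the coefficient of $\lambda^r$ has degree at most $r\Delta$ in $t$. In $\lambda G(t,\xi)$ this coefficient is a sum of products. Each product has one factor from $G$, of degree at most $\Delta$ in $t$, and factors from $\xi$ whose orders in $\lambda$ add up to $r-1$. So the claim follows by induction on the iterations. By the same reasoning every gate holds a polynomial of degree at most $(M+1)\Delta$ in $t$ and at most $M$ in $\lambda$. This gives the running time.

Now fix $t=t^*$ and consider the untruncated iterates $y_0=0$, $y_{r+1}(\lambda)=\lambda G(t^*,y_r(\lambda))$. They are polynomials in $\lambda$, and $y_r(1)=\xi_r$. By induction $\norm{y_r(\lambda)}\le\rho$ for all $|\lambda|\le2$. By Cauchy's estimate, the coefficient of $\lambda^q$ in $y_M$ has norm at most $2^{-q}\rho$. Reduction modulo $\lambda^{M+1}$ is a ring homomorphism, so $\Xi(t^*)$ is the sum of these coefficients over $q\le M$. The remaining coefficients have total norm at most $2^{-M}\rho$.
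\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surface}]
By Lemma~\ref{lem:patch}, $M=O(\Lambda)$. Each map $\Phi^{[l]}$ has degree $O(\Lambda)$ and a circuit of size $O(nd\,\Lambda^{O(k)})$. By Lemma~\ref{lem:lowdeg}, one round multiplies the degree by $O(\Lambda^3)$. The bounds on the degree and the time follow.

In the right patch we prove by induction on $l$ that
\begin{equation}\label{eq:inv}
\norm{P^{[l]}(t^*)-\zeta^*_{\le l}}_W\le\kappa\rho_{l+1}.
\end{equation}
There is nothing to prove for $l=0$. Assume the bound for $l-1$, and evaluate all maps at $t^*$. Lemma~\ref{lem:step} applied to $\Phi^{[l-1]}$ gives $\norm{Z-\zeta^*_{\le l}}_W\le5\beta\rho_l$.

Let $\xi$ be complex with $\norm\xi_W\le\kappa\rho_l/2$. Since $5\beta=\kappa/8$, the tuple $Z+\xi$ is within $\kappa\rho_l$ of $\zeta^*_{\le l}$. Lemma~\ref{lem:step} applied to $\Phi^{[l]}$ then gives
\[
\norm{G(t^*,\xi)}_W\le5\beta\rho_l+5\beta\rho_l=\kappa\rho_l/4.
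\]
So the hypothesis of Lemma~\ref{lem:lowdeg} holds with $\rho=\kappa\rho_l/2$, and the iterates $\xi_r$ stay in this ball.

Put $e_r=\norm{Z+\xi_r-\zeta^*_{\le l}}_W$. Then $e_0\le\rho_l$, and $e_{r+1}\le5\beta\max\{e_r,\rho_{l+1}\}$ by Lemma~\ref{lem:step}. Hence $e_M\le\max\{2^{-M}\rho_l,\,5\beta\rho_{l+1}\}$. Adding the truncation error from Lemma~\ref{lem:lowdeg}, the left side of \eqref{eq:inv} is at most $2^{1-M}\rho_l+\kappa\rho_{l+1}/8$. By the choice of $M$ this is at most $\kappa\rho_{l+1}$.

For $l=k$ we conclude that $\norm{x_j(t^*)-x_j^*}_2\le\tau\rho_k/\sqrt{W_j}\le\tau r_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $\sigma_{ij}(t)=s_{ij}(x(t))/\bar s_{ij}$ and $q=\lceil16\ln(2nk)\rceil$. Define
\[
\Omega=\Big\{t\in\R^D:\ \sum_{i,j}\big(\sigma_{ij}(t)-\tfrac{17}{16}\big)^{2q}\le1\Big\}.
\]
On $\Omega$ every $\sigma_{ij}$ lies in $I$. Taking $a^{(i)}=c_j$ shows that $\norm{x_j(t)-c_j}_2\le5R$ there.

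By \eqref{eq:tame}, if all ratios $s_{ij}/\bar s_{ij}$ lie in $I_\eta$, then $|\phi_i(s_i)-\phi_i(\bar s_i)|\le2K\sum_j\bar s_{ij}\bar\omega_{ij}$. We approximate each of these differences by Lemma~\ref{lem:cheb}, substitute $x(t)$, and sum over $i$. This gives a polynomial $f(t)$ of degree $\Lambda^{O(k)}$ such that on $\Omega$
\[
\Big|f(t)-F(x(t))+\sum_i\phi_i(\bar s_i)\Big|\le\tau\mathcal N_0\qquad\text{and}\qquad|f(t)|\le3K\mathcal N_0.
\]
Apply Lemma~\ref{lem:poly} to $f$, $\Omega$ and the map $(x_j(t)-c_j)_j$. If $\Omega$ is empty we discard the patch. Otherwise we obtain $\hat x$ with the following property: for some $\hat t\in\Omega$,
\[
f(\hat t)\le\inf_\Omega f+\tau\mathcal N_0\qquad\text{and}\qquad\norm{\hat x_j-x_j(\hat t)}_2\le\tau\delta\ \text{ for all }j.
\]
All of this takes time $O(nd\,\Lambda^{O(kD)})$.

Now consider the right patch. By Lemmas~\ref{lem:patch} and~\ref{lem:surface} and by \eqref{eq:move}, $|\sigma_{ij}(t^*)-\frac{17}{16}|\le\frac{15}{16}+4\tau\le\frac{31}{32}$. Since $(\frac{31}{32})^{2q}\le e^{-q/16}\le\frac1{nk}$, we have $t^*\in\Omega$.

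By \eqref{eq:tame}, changing every ratio $s_{ij}/\bar s_{ij}$ by at most $4\tau\le\eta$, starting inside $I$, changes $F$ by at most $4\tau K\mathcal N_0$. By \eqref{eq:move} this applies to the pair $x(\hat t),\hat x$ and to the pair $x^*,x(t^*)$. Hence
\[
F(\hat x)\le F(x(\hat t))+4\tau K\mathcal N_0\le F(x(t^*))+(3+4K)\tau\mathcal N_0\le F(x^*)+(3+8K)\tau\mathcal N_0.
\]
By \eqref{eq:theta} the last term is at most $88K^2\tau\mathcal N\le\epsilon\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Computing $R$ takes time $O(n^2d)$. There are $O(n^k\Lambda^k)$ patches. By Lemmas~\ref{lem:surface}, \ref{lem:search}, \ref{lem:fd} and~\ref{lem:cheb}, each costs $O(nd\,\Lambda^{O(kD)})$, and $D$ is at most $k^3$ times a constant depending on $K$. The output is at least as good as the candidate of the right patch.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
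For (a), let $q=z/(2(m-1))$ and $\phi(s)=(\sum_js_j^{-q})^{1-m}$, and take $\phi_i=w_i\phi$. Then
\[
\partial_j\phi=\tfrac z2\,s_j^{-q-1}\Big(\sum_ls_l^{-q}\Big)^{-m}.
\]
If $|\arg s_l|<\pi/(3q)$ for all $l$, then the real part of $\sum_ls_l^{-q}$ is at least $\frac12\sum_l|s_l|^{-q}$. So $\phi$ is $K$-tame with $K=32^{q+1}(2\cdot32^q)^m$. It is homogeneous of degree $z/2$, and
\begin{equation}\label{eq:softmin}
k^{1-m}\min_js_j^{z/2}\le\phi(s)\le\min_js_j^{z/2}.
\end{equation}
Problem \eqref{eq:fuzzy} is the case $\delta=0$. Call its optimal value $\mathrm{OPT}$. If there are at most $k$ distinct points, we output them. Otherwise let $\ell$ be the smallest nonzero distance. Any $k$ centers leave some point at distance at least $\ell/2$ from all of them, so $\mathrm{OPT}\ge k^{1-m}(\ell/2)^z$.

Adding $\delta^2$ to each $s_j$ does not decrease $\phi$. If $\min_js_j\ge\delta^2/\epsilon$, it multiplies $\phi$ by at most $(1+\epsilon)^{z/2}$. Otherwise the new value is at most $(2\delta^2/\epsilon)^{z/2}$. Thus
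\[
\min F\le(1+\epsilon)^{z/2}\mathrm{OPT}+nU(2\delta^2/\epsilon)^{z/2}.
\]
Choose $\delta$ so that the last term equals $\epsilon k^{1-m}(\ell/2)^z$. Then $\Lambda=O(\log(2nU/\epsilon))$. Since $\mathcal N=\frac z2\min F$, Theorem~\ref{thm:main} gives a $(1+O(\epsilon))$-approximation, and we rescale $\epsilon$.

For (b) take $\phi_i(s)=\log s$, for which $\mathcal N=n$, and use accuracy $\epsilon/n$. For (c) take $\phi_i(s)=-w_is^{-p}$, for which $\mathcal N=p\,|F(x^*)|$. In both cases the derivative is a multiple of a power of $s$, so the loss is tame.
\end{proof}

\section{Nearly Linear Time Algorithm}\label{app:ridge}

Here the variables are $x_1,\dots,x_k\in\R^d$ and $y\in\R^{k'}$, the points satisfy $\norm{a^{(i)}}_2\le1$, and
\[
F(x,y)=\frac1n\sum_{i\in[n]}\ell_i\big(x_1^\top a^{(i)},\dots,x_k^\top a^{(i)},y\big)+\frac\mu2\Big(\sum_j\norm{x_j}_2^2+\norm y_2^2\Big).
\]
Let $B=\sqrt{2/\mu}$ and $J=[-B-2,B+2]$. We assume that each $\ell_i$ is continuous and nonnegative on $\R^{k+k'}$, with $\ell_i(0)\le1$. We also assume that it extends holomorphically to a neighborhood of $(J_{1/K})^{k+k'}$, and that on this set it and its first and second partial derivatives are bounded by $K$.

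For a neural network of fixed architecture, the $x_j$ are the weight vectors of the first layer and $y$ holds all the other weights. Suppose the activations are real analytic, as $\tanh$, logistic and softplus are, and the loss is the square loss with bounded labels or the cross-entropy. Then, after scaling the objective by a constant, a suitable $K$ exists by compactness.

\begin{theorem}\label{thm:ridge}
Fix $k$, $k'$, $\mu$ and $K$. There is a constant $c$, depending only on these, such that a point with $F(\hat x,\hat y)\le\min F+\epsilon$ can be computed deterministically in time $O(nd\log^c\frac2\epsilon)$.
\end{theorem}

\begin{proof}
In this proof all hidden constants may depend on $k$, $k'$, $\mu$ and $K$. A minimizer $(x^*,y^*)$ exists, and it has Euclidean norm at most $B$ because $F(0)\le1$. Let $\eta'\le1$ be the constant of Lemma~\ref{lem:cheb} for $J$ and $1/K$, and put $\gamma=\mu\eta'/(4Kk)$. Apply Lemma~\ref{lem:fd} to the matrix with columns $a^{(i)}/\sqrt n$. This gives a subspace $V$ of dimension $O(1)$. Let $\mQ$ be the projection onto $V^\perp$.

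Write $x_j=v_j+\zeta_j$ with $v_j\in V$. Let $t=(v,y)$ and $\norm\zeta=\max_j\norm{\zeta_j}_2$. Let $t^*$ and $\zeta_j^*=\mQ x_j^*$ correspond to the minimizer, and define
\[
T_j(t,\zeta)=-\frac1{\mu n}\sum_i\partial_j\ell_i\big((v_1+\zeta_1)^\top a^{(i)},\dots,(v_k+\zeta_k)^\top a^{(i)},y\big)\,\mQ a^{(i)}.
\]
Stationarity gives $T(t^*,\zeta^*)=\zeta^*$.

For any $\alpha\in\C^n$ we have $\norm{\frac1n\sum_i\alpha_i\mQ a^{(i)}}_2\le\gamma\norm\alpha_\infty$. It follows that $\norm{\zeta^*}\le\gamma K/\mu\le\eta'/4$. On the complex ball $\norm\zeta\le\eta'$, all the arguments of $\ell_i$ in $T(t^*,\zeta)$ lie in $J_{\eta'}$. So on this ball $T(t^*,\cdot)$ has norm at most $\eta'/4$ and Lipschitz constant at most $\gamma Kk/\mu\le\frac14$.

Let $\tau\le\eta'/4$ be a small constant multiple of $\epsilon$. Replace each $\partial_j\ell_i$ by a polynomial from Lemma~\ref{lem:cheb}. This gives a polynomial map $G$ of degree $O(\log\frac2\epsilon)$ with $\norm{G(t^*,\zeta)-T(t^*,\zeta)}\le\tau$ on the ball. Thus $G(t^*,\cdot)$ maps the ball into the ball of radius $\eta'/2$. The distances $e_r$ from its iterates to $\zeta^*$ satisfy $e_{r+1}\le e_r/4+\tau$. Take $M=\lceil\log_2(1/\tau)\rceil$ and $P=\mathtt{LowDegree}(G,M)$. By Lemma~\ref{lem:lowdeg}, $P$ has degree $O(\log^2\frac2\epsilon)$ and $\norm{P(t^*)-\zeta^*}\le4\tau$.

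Let $Y(t)=(v+P(t),y)$ and $\Omega=\{t:\norm{Y(t)}_2^2\le(B+1)^2\}$. Then $t^*\in\Omega$ if $\tau$ is small enough. On $\Omega$ all the arguments of the losses lie in $J$. So Lemma~\ref{lem:cheb} gives a polynomial $f(t)$ within $\tau$ of $F(Y(t))$ on $\Omega$. Apply Lemma~\ref{lem:poly} to $Y$, $f$ and $\Omega$ with precision $\tau$. Since $F$ is $O(1)$-Lipschitz on the ball of radius $B+2$, the resulting point has value at most $\min F+O(\tau)$.

Every step uses $O(nd\,\polylog\frac2\epsilon)$ operations, because all the polynomials have $O(1)$ variables and polylogarithmic degree.
\end{proof}

\section{Lower Bounds}\label{app:lower}

The fuzzifier must be kept away from $1$. By \eqref{eq:softmin}, fuzzy $2$-means is within a factor $2^{m-1}$ of $2$-means. The hard instances of \cite{ADHP} have coordinates in $\{0,\pm1\}$, so distinct clustering costs differ by an inverse polynomial amount. Hence no algorithm for \eqref{eq:fuzzy} is polynomial in the input size, $1/\epsilon$ and $1/(m-1)$, unless $\mathrm P=\mathrm{NP}$.

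The growth of the exponent with $k$ is also necessary.

\begin{proposition}
Assume SETH. There is an absolute constant $K$ such that, for every $k\ge3$ and $\nu>0$, the guarantee of Theorem~\ref{thm:main} cannot be met in time $O(n^{k-\nu})$, even when $d\le n$ and $R/(\delta\epsilon)\le n^{O(k)}$.
\end{proposition}

\begin{proof}
Under SETH, deciding whether an $N$-vertex graph has a dominating set of size $k\ge3$ cannot be done in time $O(N^{k-\nu})$ \cite{PW}. Given a graph, work in $\R^{N+1}$ and put $\delta=N^{-k-2}$. For a vertex $v$ with closed neighborhood $\Gamma(v)$, let $p_v$ be the unit vector with entries $N^{-1/2}$ on $\Gamma(v)$, zeros elsewhere in $[N]$, and a nonnegative last entry. Define $p_v'$ in the same way from $[N]\setminus\Gamma(v)$. Let
\[
g(s)=\frac s{1+s},\qquad g_0=g(\delta^2+2-2N^{-1/2}),\qquad g_1=g(\delta^2+2).
\]
For each vertex $v$ the input has three points, with the following losses:
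\[
e_v:\ -\sum_j\frac1{s_j},\qquad\quad p_v:\ \prod_j\big(g(s_j)-g_0\big)+2^k\sum_jg(s_j),\qquad\quad p_v':\ 2^k\sum_jg(s_j).
\]
Since $|g|\le1$ in the right half-plane, these losses are $K$-tame for an absolute constant $K$.

Suppose every center is one of the basis vectors $e_v$. The terms $2^k\sum_jg(s_j)$ at $p_v$ and $p'_v$ then add up to a constant. So $F$ equals a known constant plus $(g_1-g_0)^k$ times the number of undominated vertices, and $(g_1-g_0)^k=\Omega(N^{-k/2})$.

Now move an arbitrary center to the nearest $e_v$, at distance $r$. The loss at $e_v$ falls by at least $\min\{1,r^2/\delta^2\}/(2\delta^2)$. Along the way the center stays at distance at least $1/\sqrt2$ from the other basis vectors, so the other losses change by $O(N\min\{1,r\})$ in total. For large $N$, the net change is negative if $r\ge\delta$, and it is at most $O(N\delta)$ otherwise. Thus $\min F$ is within $O(N\delta)$ of the best value over basis vectors. Since $\mathcal N=O(N/\delta^2)$, the value of a solution with $\epsilon=\delta^3$ decides whether a dominating set exists.
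\end{proof}

\section{Technical Facts}\label{app:tech}

\subsection{Linear Algebra}

\begin{lemma}\label{lem:fd}
Given $\mB\in\R^{d\times n}$ with $\norm\mB_F\le1$ and a constant $\gamma\in(0,1)$, we can compute in time $O(nd)$ an orthonormal basis of a subspace $V$ of dimension $O(\gamma^{-2})$ such that the projection $\mQ$ onto $V^\perp$ satisfies $\norm{\mQ\mB}_2\le\gamma$.
\end{lemma}

\begin{proof}
For even $\ell$, the Frequent Directions algorithm \cite{Liberty} deterministically computes, in time $O(nd\ell)$, a matrix $\mathbf C\in\R^{d\times\ell}$ with $\norm{\mB\mB^\top-\mathbf C\mathbf C^\top}_2\le2\norm\mB_F^2/\ell$. Take $\ell\ge2/\gamma^2$ and let $V$ be the column space of $\mathbf C$. Then $\mQ\mB\mB^\top\mQ=\mQ(\mB\mB^\top-\mathbf C\mathbf C^\top)\mQ$ has norm at most $\gamma^2$.
\end{proof}

\subsection{Polynomial Approximation}

\begin{lemma}\label{lem:cheb}
For every compact interval $I$ and $\eta>0$ there is $\eta'\in(0,\eta/2]$ with the following property. Fix $k$. Let $h$ be holomorphic near $(I_\eta)^k$, bounded by $H$ on that set, and real on $I^k$. For $\epsilon\in(0,\frac12)$ we can compute, from values of $h$ on $I^k$ and in time $O(\log^{O(k)}\frac1\epsilon)$, a real polynomial $p$ of degree $O(\log\frac1\epsilon)$ with $|p-h|\le\epsilon H$ on $(I_{\eta'})^k$.
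\end{lemma}

\begin{proof}
Normalize $I$ to $[-1,1]$, and let $E_\varrho$ denote the closed Bernstein ellipse with parameter $\varrho$. Choose $\varrho>1$ with $E_{\varrho^2}\subseteq I_\eta$, and then $\eta'$ with $I_{\eta'}\subseteq E_\varrho$. The coefficient of the tensor Chebyshev polynomial $T_\nu$ in the expansion of $h$ is at most $2^kH\varrho^{-2|\nu|}$ in absolute value; this is the bound of \cite[Chapter 8]{Trefethen} applied in each variable. On $(E_\varrho)^k$ we have $|T_\nu|\le\varrho^{|\nu|}$.

Let $p$ interpolate $h$ on the tensor Chebyshev grid of degree $\Delta$, with $\Delta$ a power of two. Interpolation fixes $T_\nu$ if all $\nu_j\le\Delta$. Otherwise it maps $T_\nu$ to some $T_{\nu'}$ with $\nu'\le\nu$ \cite[Chapter 4]{Trefethen}. So on $(E_\varrho)^k$ the error is at most $2^{k+1}H\sum_{\max_j\nu_j>\Delta}\varrho^{-|\nu|}=O(H\varrho^{-\Delta})$.
\end{proof}

\subsection{Polynomial Optimization in Few Variables}

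\begin{lemma}\label{lem:poly}
Let $Y:\R^D\to\R^N$ and $f,g:\R^D\to\R$ be polynomial maps of degree at most $\Delta\ge2$, and let $\Omega=\{t:g(t)\le1\}$. Suppose we are given $B,B'$ such that $\norm Y_2\le B$ and $|f|\le B'$ on $\Omega$. For $\tau\in(0,1)$, in time $N(\Delta\log_2\frac4\tau)^{O(D)}$ we can either report that $\Omega$ is empty, or find $\hat Y$ such that some $\hat t\in\Omega$ satisfies
\[
f(\hat t)\le\inf_\Omega f+\tau B'\qquad\text{and}\qquad\norm{\hat Y-Y(\hat t)}_2\le\tau B.
\]
\end{lemma}

\begin{proof}
Renegar \cite{Renegar} showed that the feasibility of $m$ real polynomial inequalities of degree $\Delta$ in $D$ variables can be decided with $(m\Delta)^{O(D)}$ arithmetic operations. We use this to test whether $\Omega$ is empty. If it is not, bisection finds a level $\theta\le\inf_\Omega f+\tau B'$ such that the system $g\le1$, $f\le\theta$ is feasible.

The values of $Y$ lie in the span of its coefficient vectors, which has dimension $N'\le(\Delta+1)^D$. Let $Y_1,\dots,Y_{N'}$ be the coordinates of $Y$ in an orthonormal basis of this span, and put $h=\tau B/\sqrt{N'}$. We choose $\hat Y_1,\hat Y_2,\dots$ in turn, keeping the system
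\[
g\le1,\qquad f\le\theta,\qquad\sum_{q\le r}(Y_q-\hat Y_q)^2\le rh^2
\]
feasible. To pass from $r$ to $r+1$, add lower and upper bounds on $Y_{r+1}$ and bisect $[-B,B]$ until they differ by at most $h$. Take either bound as $\hat Y_{r+1}$. Each test involves at most five inequalities of degree at most $2\Delta$. At $r=N'$ the system gives the claim.
\end{proof}

\end{document}
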